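\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\title{Seshadri stratifications of Hodge type and varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We show that a standard monomial theory of the most classical kind does not force a variety to be rational, or even uniruled. In every dimension $n\ge 3$ we construct a variety with a Seshadri stratification of Hodge type whose coordinate ring is a homogeneous algebra with straightening laws. It has Kodaira dimension zero for $n=3$ and is of general type for $n\ge4$. In dimensions one and two, every variety with such a coordinate ring is uniruled. We also show that a stratification of Hodge type with normal strata does not imply rational singularities.
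\end{abstract}

\maketitle

\section{Introduction}

The Pl\"ucker coordinates of a flag variety of $\mathrm{SL}_n$ are indexed by the possible columns of a Young-tableau, and these columns are partially ordered. The products along chains form a basis of the coordinate ring, and the product of two incomparable coordinates is straightened by a quadratic relation which respects the order. Eisenbud \cite{Eis} and De Concini, Eisenbud and Procesi \cite{DEP} turned these two facts into the axioms of an \textit{algebra with straightening laws} (ASL). Such an algebra is called \textit{homogeneous} if all its generators have degree one.

The geometric counterpart is the notion of a \textit{Seshadri stratification}, due to Chiriv\`i, Fang and Littelmann \cite{CFL}. Here the elements of a poset label subvarieties $X_p\subseteq X$ together with functions $f_p$ cutting out their boundaries. The simplest stratifications are those of \textit{Hodge type}, where all these functions vanish to first order. M\"uller \cite{Mue} extended the theory to multiprojective varieties and proved that the basis of semistandard Young-tableaux comes from a stratification of Hodge type.

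Every projective variety which is smooth in codimension one has some Seshadri stratification, but the varieties known to have a straightening law are very special. Hibi and Watanabe \cite{HW} observed that all ASL domains known at the time were normal, had rational singularities and were rational over the ground field. Eisenbud had conjectured the first two properties for all ASL domains on wonderful posets. Normality is disproved in \cite{HW}. The Cohen--Macaulay property can fail as well, as shown by Terai \cite{Ter} in characteristic two and by Hibi and Qureshi \cite{HQ} for non-homogeneous gradings over any field. Our subject is the third property.

\vskip 10pt
\noindent
\textbf{Question}. Suppose that the coordinate ring of a projective variety $X$ is a homogeneous ASL, and that it even comes from a Seshadri stratification of Hodge type. Is $X$ rational? Is it at least covered by rational curves?
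\vskip 10pt

The closest results we know of concern singularities and cohomology, and they are consistent with a positive answer. Constantinescu, De Negri and Varbaro \cite{CDV}, extending unpublished work of Buchweitz, proved that a graded ASL domain has rational singularities if its punctured spectrum does. Huang, Tarasova, Varbaro and Witt \cite{HTVW} proved that a smooth curve with any squarefree initial ideal has genus zero. Nevertheless, both parts of the question have a negative answer.

\vskip 10pt
\noindent
\textbf{Theorem} (Theorem~\ref{thm:main}). For every $n\ge3$ there is an $n$-dimensional variety $X\subseteq\PP^{4n-2}$, defined over $\mathbb Q$, with the following properties. Its coordinate ring is a normal, Cohen--Macaulay, homogeneous ASL on a wonderful poset, and the generators are the extremal functions of a Seshadri stratification of Hodge type. A resolution of $X$ has Kodaira dimension zero for $n=3$ and is of general type for $n\ge4$.
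\vskip 10pt

The threefold is extremal in two respects. Curves and surfaces with a homogeneous straightening law are always uniruled (Proposition~\ref{prop:surfaces}). In any dimension, uniruledness also holds if a certain integer $\delta(A)$ attached to the poset $A$ is negative (Proposition~\ref{prop:delta}). This criterion covers the classical posets, and the poset of our threefold has $\delta(A)=0$.

The equations of $X$ are the $2\times2$-minors of $n-1$ symmetric $3\times3$-matrices of linear forms, together with one quadric $xy=z\ell$. Each matrix contributes a bundle of conics with four marked points, so the minors alone define a rational variety. The straightening axioms allow $\ell$ to be an arbitrary linear form. In particular $\ell/z$ may have poles at all the marked points, and adjunction then produces bicanonical forms. The matrices describe cones over the Veronese surface. The exceptional role of this cone in deformation theory was discovered by Pinkham \cite{Pin}, and smoothings of this kind were used by Lee and Park \cite{LP} to obtain surfaces of general type from singular rational ones.

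In the last section we turn to the other half of Eisenbud's conjecture. An explicit intersection of three quadrics shows that it does not become true when normality is assumed.

\vskip 10pt
\noindent
\textbf{Theorem} (Theorem~\ref{thm:sing}). There is a normal Gorenstein domain without rational singularities which is a homogeneous ASL on a wonderful poset and comes from a stratification of Hodge type with normal strata.

\section{Straightening laws and stratifications of Hodge type}

We work over $\CC$, and varieties are irreducible. The plurigenera $P_k(X)$ and the Kodaira dimension of a projective variety $X$ are always those of a resolution. Posets are ordered as in \cite{CFL,Mue}, so that larger elements belong to larger strata. This is opposite to the convention in \cite{Eis,DEP}.

\begin{definition}
Let $A$ be a finite poset and let $R$ be a graded $\CC$-algebra generated by elements $f_p$, $p\in A$, of degree one. A monomial $f_{p_1}\cdots f_{p_k}$ is \textbf{standard} if $p_1\ge\dots\ge p_k$. We call $R$ a \textbf{homogeneous ASL} on $A$ if the following holds:
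\begin{enumerate}[label=(A\arabic*)]
\item The standard monomials form a basis of $R$.
\item If $p,q$ are incomparable, then $f_pf_q$ is a linear combination of standard monomials $f_rf_s$ with $r>p$ and $r>q$.
\end{enumerate}
\end{definition}

We use some basic facts from \cite[Chapters 4 and 5]{BV}. An ASL over a field is reduced, and $\dim\Proj R$ is the maximal length of a chain in $A$. If $\Omega\subseteq A$ is upward closed, then $R/(f_q\mid q\in\Omega)$ is an ASL on $A\setminus\Omega$. If $R$ is a domain, then $A$ has a largest element, since by (A2) two different maximal elements have product zero. Furthermore, (A1) says that the relations in (A2) form a Gr\"obner basis with leading terms $f_pf_q$, for any reverse lexicographic order in which larger elements of $A$ give smaller variables. For $p\in A$ we set
\[
R_p=R/(f_q\mid q\nleq p),\qquad X_p=\Proj R_p,\qquad U_p=\Spec R_p/(f_p-1).
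\]

\begin{definition}[\cite{CFL}]
A \textbf{Seshadri stratification} of a projective variety $X$ is a finite family of subvarieties $X_p$, ordered by inclusion and containing $X$, together with homogeneous \textbf{extremal functions} $f_p$ of positive degree, subject to three conditions:
\begin{enumerate}[label=(S\arabic*)]
\item Every $X_p$ is smooth in codimension one, and $X_q$ is a divisor in $X_p$ whenever $p$ covers $q$.
\item For $q\nleq p$ the restriction of $f_q$ to $X_p$ is zero.
\item The zero set of $f_p$ on $X_p$ is the union of the $X_q$ with $q$ covered by $p$.
\end{enumerate}
It is of \textbf{Hodge type} if $f_p|_{X_p}$ vanishes to order one along each of these $X_q$, and $f_p$ is linear for minimal $p$.
\end{definition}

All our examples live on posets of a very simple shape. The \textbf{layered poset} $A(r_0,\dots,r_n)$ is the disjoint union of \textit{layers} with $r_0,\dots,r_n$ elements, where $p>q$ holds if and only if $p$ lies in an earlier layer than $q$. Layered posets are shellable and locally upper semimodular, that is, wonderful in the sense of \cite{Eis}.

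\begin{lemma}\label{lem:criterion}
Let $R$ be a homogeneous ASL on a layered poset $A$ with $r_0=1$.
\begin{enumerate}
\item Every $R_p$ is Cohen--Macaulay. If $U_p$ is smooth in codimension one, then $R_p$ is a normal domain.
\item If all $R_p$ are normal domains, then the $X_p$ and $f_p$ form a Seshadri stratification of Hodge type on $\Proj R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The initial ideal of $R_p$ defines a product of unions of coordinate axes, with one factor for each layer. This product is Cohen--Macaulay, hence so is $R_p$. By (A1), $f_p$ is not a zero divisor in $R_p$. The quotient $R_p/(f_p)$ is an ASL and thus reduced, so $R_p$ is regular at the primes of height one containing $f_p$. It is regular at the other primes of height one because $R_p[f_p^{-1}]\cong\CC[U_p][f_p^{\pm1}]$. By Serre's criterion $R_p$ is normal, and being connected graded it is a domain.

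(b) Conditions (S1) and (S2) are clear. As $f_q\neq0$ on $X_q$, the order on $A$ is the inclusion order of the strata. At a zero of $f_p$ on $X_p$, all generators from the layer of $p$ and from earlier layers vanish. By (A2), at most one generator of the next layer is non-zero there. Hence the point lies on some $X_q$ with $q$ covered by $p$. Conversely $f_p$ vanishes on these $X_q$, which gives (S3). The vanishing orders are one since $R_p/(f_p)$ is reduced.
\end{proof}

\section{Posets which force rational curves}

Before the construction we determine where a non-uniruled example can be found. In this section $R$ is a domain and a homogeneous ASL on an arbitrary poset $A$, and $X=\Proj R$ has dimension $n\ge1$. Let $N_j$ be the number of chains of length $j$, that is, with $j+1$ elements. We define
\[
\delta(A)=(n+1)N_n-2N_{n-1}=\sum_{C}\big(v(C)-2\big).
\]
The sum runs over all chains $C$ of length $n-1$, and $v(C)$ counts the chains of length $n$ containing $C$.

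\begin{proposition}\label{prop:delta}
Let $Y\to X$ be a resolution and let $H$ be the pullback of the hyperplane class. Then $K_Y\cdot H^{n-1}\le\delta(A)$. In particular:
\begin{enumerate}
\item If $\delta(A)<0$, then $X$ is uniruled.
\item If $\delta(A)=0$, then $P_k(X)\le1$ for all $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Counting standard monomials gives $\chi(\OO_X(k))=\sum_jN_j\binom{k-1}{j}$. The coefficient of $k^{n-1}$ in this polynomial is $-\delta(A)/(2(n-1)!)$. Passing to the normalization adds the Hilbert polynomial of a sheaf supported in dimension at most $n-1$, so this coefficient can only increase. Passing further to $Y$ does not change it, because the higher direct images of $\OO_Y$ are supported in codimension at least two. By Riemann--Roch, the coefficient of $k^{n-1}$ in $\chi(\OO_Y(kH))$ is $-K_Y\cdot H^{n-1}/(2(n-1)!)$. This proves the inequality.

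In case (a), the intersections of $n-1$ general hyperplanes form a covering family of curves on which $K_Y$ has negative degree. Hence $Y$ is uniruled by the theorem of Miyaoka and Mori \cite{MM}. For (b), suppose that $P_k(X)\ge2$. Then some member of $|kK_Y|$ passes through a point where $Y\to X$ is an isomorphism, and therefore $K_Y\cdot H^{n-1}>0$.
\end{proof}

\begin{example}\label{ex:delta}
Suppose that $v(C)\le2$ for all $C$. This holds for Bruhat intervals and for distributive lattices, such as the poset of columns of Young-tableaux. Removing the largest element from a chain of length $n$ leaves a chain with $v(C)=1$, so $\delta(A)<0$. For a layered poset, on the other hand, we find
\[
\delta\big(A(r_0,\dots,r_n)\big)=r_0\cdots r_n\sum_{i=0}^n\Big(1-\frac2{r_i}\Big).
\]
\end{example}

The last formula shows that $\delta(A)$ can be positive already for $n=2$. Surfaces are excluded for a different reason.

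\begin{proposition}\label{prop:surfaces}
If $n\le2$, then $X$ is uniruled. If in addition $X$ is smooth in codimension one, then it is rational.
\end{proposition}

\begin{proof}
For $n=1$ the Hilbert polynomial is $N_1k+1$, so $X\cong\PP^1$. Let $n=2$. Let $z$ be the generator belonging to the largest element of $A$, let $q$ be the middle element of a chain of length two, and put $x=f_q$. Consider the closure $X'\subseteq X\times\Aff^1$ of the graph of $\varepsilon=z/x$. It is flat and projective over $\Aff^1$.

For each $p\nleq q$ we have $xf_p=z\ell_p$ with a linear form $\ell_p$. This is trivial for $f_p=z$, and otherwise it follows from (A2). Hence $f_p=\varepsilon\ell_p$ on $X'$, and the fiber over $0$ is a closed subscheme of $X_q$. It contains the dense open subset $x\ne0$ of the reduced scheme $X_q$, so it equals $X_q$. Now $R_q$ is an ASL on $A(1,d)$ for some $d$. It is Cohen--Macaulay with Hilbert polynomial $dk+1$, so the reduced curve $X_q$ is connected and $H^1(\OO_{X_q})=0$. The general fiber of $X'\to\Aff^1$ has the same three properties. Its components are therefore rational curves, and $X$ is uniruled.

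Suppose that $X$ has only finitely many singular points. Then the general fiber is smooth where $x\neq0$. It is also smooth where $x=0$, because the hyperplane section $x=0$ is finite and reduced on $X_q$, hence on the general fiber. So this fiber is $\PP^1$, and $X$ is rational by the Noether--Enriques theorem.
\end{proof}

\section{A family of algebras with straightening laws}

\subsection{The Veronese surface}

Let $V$ be the even part of $\CC[\xi_1,\xi_2,\xi_3]$, graded so that quadrics have degree one. We use the following basis of $V_1$:
\[
a=\xi_2(\xi_1-\xi_3),\quad b=\xi_3(\xi_1-\xi_2),\quad c_u=\xi_u^2-\xi_2\xi_3\ \ (u=1,2,3),\quad c_4=\xi_2\xi_3.
\]
The ideal of relations is generated by the six $2\times2$-minors of
\[
(\xi_i\xi_j)=\begin{pmatrix}c_1+c_4&a+c_4&b+c_4\\a+c_4&c_2+c_4&c_4\\b+c_4&c_4&c_3+c_4\end{pmatrix}.
\]
The conics $a=0$ and $b=0$ meet transversally in the four points given by the unit vectors $v_1,v_2,v_3$ and by $v_4=(1,1,1)$. We have $c_u(v_w)=\delta_{uw}$. The member $\beta a-\alpha b=0$ of their pencil is smooth if $\alpha\beta(\alpha-\beta)\neq0$, and otherwise it is a pair of distinct lines.

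\begin{lemma}\label{lem:veronese}
$ $
\begin{enumerate}
\item The $\CC[a,b]$-module $V$ is free, with basis $1$ and $c_u^k$ for $1\le u\le4$ and $k\ge1$. The relations of $V$ are generated by six quadrics
\begin{equation}\label{eq:rel}
c_uc_w-a\,l_{uw}-b\,l'_{uw}\qquad(u<w),
\end{equation}
where $l_{uw}$ and $l'_{uw}$ are linear forms in $a,b,c_1,\dots,c_4$.
\item The fibers of $(a,b)\colon\Spec V\to\Aff^2$ are geometrically reduced curves.
\item The open subset $a\ne0$ of $\Spec V$ is isomorphic to
\[
\{(\alpha,\beta,[\xi])\in\Aff^2\times\PP^2\mid \alpha\ne0,\ a(\xi)\neq0,\ \beta a(\xi)=\alpha b(\xi)\},
\]
where $q\in V_1$ becomes the function $\alpha\, q(\xi)/a(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $a,b$ is a regular sequence, $\CC[\xi]$ is free over $\CC[a,b]$, and so is its graded direct summand $V$. The ring $\CC[\xi]/(a,b)$ is the coordinate ring of the four points, with Hilbert function $1,3,4,4,\dots$. Hence evaluation at $v_1,\dots,v_4$ identifies every component of positive degree of $V/(a,b)$ with $\CC^4$. The powers $c_u^k$ become the standard basis, and the products $c_uc_w$ become zero. This gives the basis and the relations \eqref{eq:rel}. They are linearly independent, so they span the same space as the six minors.

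(b) Filter the coordinate ring of a geometric fiber by the degree in $c_1,\dots,c_4$. By (a), the associated graded ring defines the four coordinate axes, so it is reduced of dimension one.

(c) This restates $V[a^{-1}]=\CC[\PP^2\setminus\{a=0\}][a^{\pm1}]$.
\end{proof}

For a standard graded algebra $T$ and $\alpha,\beta\in T_1$ we define
\[
T\langle\alpha,\beta\rangle=T\otimes_{\CC[a,b]}V,\qquad\text{where } a\mapsto\alpha,\ b\mapsto\beta.
\]

\begin{lemma}\label{lem:tower}
Let $T$ be a normal Cohen--Macaulay domain with $\alpha\beta(\alpha-\beta)\ne0$. Then $T\langle\alpha,\beta\rangle$ is a normal Cohen--Macaulay domain, and its fraction field is purely transcendental over that of $T$.
\end{lemma}

\begin{proof}
The algebra is flat over $T$ and its fibers are reduced curves, so it is Cohen--Macaulay. By Lemma~\ref{lem:veronese}\,(c), the generic fiber is a smooth conic with four rational points removed. A point of codimension one either lies on the generic fiber, or it is a generic point of a reduced fiber over a point of codimension one. In both cases base and fiber are regular there, so the point is regular. Hence the algebra is normal, and it is a domain since it is connected graded. The last claim holds because a conic with a rational point is rational.
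\end{proof}

\subsection{The algebras}

Fix $m\ge2$. Let $A_m=A(1,2,4,\dots,4)$, with $m$ layers of four elements. By Example~\ref{ex:delta} we have
\begin{equation}\label{eq:delta}
\delta(A_m)=4^m(m-2).
\end{equation}
Layer by layer, we name the $4m+3$ generators $f_p$ as follows:
\[
z;\qquad x,\,y;\qquad c_{11},\dots,c_{14};\qquad\dots;\qquad c_{m1},\dots,c_{m4}.
\]
Let $\Pi$ be the vector space of all tuples $t=(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m,\ell)$ of linear forms in these variables, such that $\alpha_i$ and $\beta_i$ only involve $z,x,y$ and the $c_{ju}$ with $j<i$. There is no condition on $\ell$. For $t\in\Pi$ we define
\[
T_0=\CC[z,x,y],\qquad T_i=T_{i-1}\langle\alpha_i,\beta_i\rangle,\qquad R(t)=T_m/(xy-z\ell),
\]
where $c_{iu}\in T_i$ is the image of $c_u\in V$. We write $X(t)=\Proj R(t)\subseteq\PP^{4m+2}$.

\begin{theorem}\label{thm:main}
There is a dense Zariski open subset $\Pi^\circ\subseteq\Pi$ such that the following holds for all $t\in\Pi^\circ$:
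\begin{enumerate}
\item The ring $R(t)$ is a normal Cohen--Macaulay domain and a homogeneous ASL on $A_m$. In particular $\dim X(t)=m+1$.
\item Its generators are the extremal functions of a Seshadri stratification of Hodge type on $X(t)$, and all strata are projectively normal.
\item The variety $X(t)$ has Kodaira dimension zero for $m=2$ and is of general type for $m\ge3$.
\end{enumerate}
\end{theorem}

Tuples with rational coefficients are Zariski dense in $\Pi$, so the theorem provides examples over $\mathbb Q$. We prove (a) and (b) now. Part (c) occupies the next two sections.

\begin{proposition}\label{prop:asl}
$ $
\begin{enumerate}
\item For every $t\in\Pi$ the ring $R(t)$ is a homogeneous ASL on $A_m$. The schemes $X(t)$ form a flat family over $\Pi$.
\item Fix forms $\alpha_i,\beta_i$ such that all $\alpha_i$, $\beta_i$ and $\alpha_i-\beta_i$ are non-zero. Then $R(t)$ is a normal domain for general $\ell$.
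\item Parts (a) and (b) of Theorem~\ref{thm:main} hold on a dense open subset of $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use a reverse lexicographic order in which variables of earlier layers are smaller. The relations \eqref{eq:rel} for $T_i$ have the leading terms $c_{iu}c_{iw}$, since all their other monomials contain a variable of an earlier layer. By Lemma~\ref{lem:veronese}\,(a), the monomials divisible by none of these leading terms form a basis of $T_m$. Hence the relations are a Gr\"obner basis. The leading term $xy$ of $xy-z\ell$ is coprime to all the others, so adding this quadric again gives a Gr\"obner basis. This proves (A1).

Each product of two incomparable variables is thus a combination of monomials containing a variable of an earlier layer. If such a monomial is not standard, then both of its variables lie in that earlier layer and we rewrite it again. This process ends and proves (A2). The family is flat because its Hilbert function is constant.

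(b) By Lemma~\ref{lem:tower}, $T_m$ is a normal domain, so $\Spec T_m/(z-1)$ is a normal variety. On it, the functions $xy$ and $f_p$ span a linear system without base points, as $z=1$. By Bertini's theorem its general member $xy=\ell$ is smooth in codimension one. Now apply Lemma~\ref{lem:criterion}\,(a).

(c) Normality of the fibers is an open condition in a flat projective family \cite[12.2.4]{EGA}. By (b) and Lemma~\ref{lem:criterion}\,(a), $R(t)$ is therefore a normal domain on a dense open subset of $\Pi$. We impose a second open condition: for each $i$, every variable of the layer directly before $c_{i1},\dots,c_{i4}$ has a non-zero coefficient in each of $\alpha_i$, $\beta_i$ and $\alpha_i-\beta_i$.

Let $p\in A_m$ be different from the largest element, and set all $f_q$ with $q\nleq p$ to zero. The relations belonging to the layer of $p$ and to earlier layers, including $xy-z\ell$, then vanish identically. So $R(t)_p$ arises from $\CC[f_p]$ by applying the operations $\langle\alpha_i,\beta_i\rangle$ for the later layers. At each step, at least one variable of the directly preceding layer has survived. Hence $\alpha_i$, $\beta_i$ and $\alpha_i-\beta_i$ remain non-zero, and $R(t)_p$ is a normal domain by Lemma~\ref{lem:tower}. We conclude with Lemma~\ref{lem:criterion}.
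\end{proof}

\begin{example}
Take general $\alpha_i,\beta_i$, but $\ell=z$. Then $R(t)$ is obtained from the normal domain $\CC[z,x,y]/(xy-z^2)$ by the operations of Lemma~\ref{lem:tower}. So $X(t)$ is rational, and by the last proof it has a stratification of Hodge type with poset $A_m$. Together with Theorem~\ref{thm:main}, this shows that the combinatorial data of a stratification does not determine the Kodaira dimension.
\end{example}

\begin{example}
Let $m=2$ and let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be general forms in $z,x,y$ alone. Write $\xi,\xi'$ for the variables of the two copies of $V$. We can express $z,x,y$ linearly in $a(\xi),b(\xi),a(\xi'),b(\xi')$, and one linear relation between these four quadrics remains. Thus $X(t)$ is the quotient of an intersection of a quadric and a quartic in $\PP^5$ by the involution $(\xi,\xi')\mapsto(\xi,-\xi')$. This intersection has trivial dualizing sheaf.

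For arbitrary $m$, the analogous cover has dualizing sheaf $\OO(m-2)$. This suggests Theorem~\ref{thm:main}\,(c) but does not prove it, because the cover and its quotient are singular. We therefore work with a smooth model.
\end{example}

\section{Pluricanonical forms: A smooth model}\label{sec:model}

In this section $\alpha_i,\beta_i$ are general linear forms in $z,x,y$ alone. Let $o_i$ be the common zero of $\alpha_i$ and $\beta_i$ in the plane $\Proj T_0$. The lines
\begin{equation}\label{eq:lines}
z=0,\quad x=0,\quad y=0,\qquad \alpha_i=0,\quad\beta_i=0,\quad\alpha_i=\beta_i\quad(1\le i\le m)
\end{equation}
are distinct. Exactly three of them pass through each $o_i$, and at most two pass through any other point. Let $B$ be the blow-up of the plane in $o_1,\dots,o_m$. On $B$, the exceptional curves and the strict transforms of the lines \eqref{eq:lines} have normal crossings, and we have morphisms $\varphi_i=(\alpha_i:\beta_i)\colon B\to\PP^1$.

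Let $S$ be the blow-up of the $\xi$-plane in $[v_1],\dots,[v_4]$. The morphism $\psi=(a:b)\colon S\to\PP^1$ is a conic bundle. Its singular fibers lie over $(0:1)$, $(1:0)$ and $(1:1)$, and each has one node. The four exceptional curves are disjoint sections. Our model of $\Proj T_m$ is the fiber product
\[
W=\{(s,s_1,\dots,s_m)\in B\times S^m\mid\psi(s_i)=\varphi_i(s)\text{ for all }i\}.
\]
We need the following divisors on $W$:
\begin{itemize}
\item From $B$ we pull back the class $h$ of a line, the three coordinate lines $D_z,D_x,D_y$ and the exceptional curve $e_i$ over $o_i$.
\item From the $i$-th copy of $S$ we pull back the class $h_i$ of a line and the sum $E_i$ of the four exceptional curves.
\item From $\PP^1$ we pull back the point $(0:1)$ along $\varphi_i$ and call the result $F_i$.
\end{itemize}
The line $\alpha_i=0$ pulls back to $F_i+e_i$, and the conic $a=0$ in the $i$-th $\xi$-plane pulls back to $F_i+E_i$. Hence
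\begin{equation}\label{eq:fiber}
h-e_i\ \sim\ F_i\ \sim\ 2h_i-E_i.
\end{equation}

\begin{lemma}\label{lem:W}
$ $
\begin{enumerate}
\item The scheme $W$ is a smooth projective variety of dimension $m+2$. The divisor $D_z+D_x+D_y+\sum_i(e_i+E_i)$ is reduced with normal crossings.
\item The divisor $D=2D_z+\sum_iE_i$ satisfies
\[
2(K_W+D)\ \sim\ (m-2)D_z+\sum_{i=1}^m(e_i+E_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We choose analytic coordinates at a point $(s,s_1,\dots,s_m)$. Let $J$ be the set of all $i$ such that $s_i$ is the node of a singular fiber. For $i\notin J$ the map $\psi$ is smooth at $s_i$. The $i$-th factor then adds one free coordinate, which we take to be an equation of $E_i$ if the point lies on $E_i$.

For $i\in J$ the point does not lie on $E_i$, and we can write $\psi=\eta_i\eta_i'$ in centered coordinates on $S$ and $\PP^1$. In the same coordinate on $\PP^1$, the function $\varphi_i$ is a local equation of the strict transform of one of the three lines through $o_i$. By the normal crossing property on $B$, there is a coordinate system at $s$ which contains, as distinct members, all $\varphi_i$ with $i\in J$ and equations for all coordinate lines and exceptional curves through $s$. The equation $\varphi_i=\eta_i\eta_i'$ replaces the coordinate $\varphi_i$ by the two coordinates $\eta_i,\eta_i'$ and leaves the others unchanged.

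So $W$ is smooth of dimension $m+2$, and the divisor is locally a sum of distinct coordinate hyperplanes. The fibers of $W\to B$ are products of conics, hence $W$ is connected.

(b) Inside $B\times S^m$, the variety $W$ is cut out by $m$ divisors which restrict to the classes $2F_i$. By adjunction and \eqref{eq:fiber},
\[
K_W\sim-3h+\sum_ie_i+\sum_i(-3h_i+E_i+2F_i)\sim-3h+\sum_i(e_i+h_i-E_i).
\]
Thus $K_W+D\sim-h+\sum_i(e_i+h_i)$. Now multiply by two and substitute $2h_i\sim h-e_i+E_i$.
\end{proof}

Let $W^\circ\subseteq W$ be the complement of $D_z+\sum_i(e_i+E_i+F_i)$. For a non-zero quadric $q\in V_1$, let $q_i\in T_m$ be the linear form given by $q$ in the $i$-th copy of $V$. Let $C_{i,q}\sim2h_i$ be the pullback of the conic $q=0$ from the $i$-th $\xi$-plane.

\begin{lemma}\label{lem:divisors}
The variety $W^\circ$ is isomorphic to the open subset $z\alpha_1\cdots\alpha_m\ne0$ of $\Proj T_m$. As a rational function on $W$, the quotient $q_i/z$ has the divisor
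\[
\dv(q_i/z)=C_{i,q}+e_i-D_z-E_i.
\]
In particular, the poles of all functions $f_p/z$ are bounded by $D_z+\sum_iE_i$.
\end{lemma}

\begin{proof}
The isomorphism is Lemma~\ref{lem:veronese}\,(c), applied to each copy of $V$. It identifies $q_i/z$ with the product of $\alpha_i/z$ and the function $q/a$ on the $i$-th $\xi$-plane. These two factors have the divisors $F_i+e_i-D_z$ and $C_{i,q}-F_i-E_i$.
\end{proof}

\section{Pluricanonical forms: The Kodaira dimension}

We keep the notation of Section~\ref{sec:model}. By Lemma~\ref{lem:divisors}, the functions $xy/z^2$ and $f_p/z$ span a linear system $\Lambda\subseteq|D|$ on $W$. Its general member is given by an equation $xy=z\ell$. There are no base points on $W^\circ$, since the constant $z/z$ is one of the functions.

We choose a birational morphism $\mu\colon W'\to W$ from a smooth projective variety which resolves the base locus and is an isomorphism over $W^\circ$. So $\mu^*\Lambda=\Lambda'+N$, where $N$ is the fixed divisor and $\Lambda'$ has no base points. Let $K_\mu=K_{W'}-\mu^*K_W$ be the relative canonical divisor, which is effective and exceptional. The next lemma shows that the base locus imposes no conditions on pluricanonical forms.

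\begin{lemma}\label{lem:base}
We have $N\le K_\mu$.
\end{lemma}

\begin{proof}
For each $i$ we choose a general quadric $q$ and write $C_i=C_{i,q}$. These divisors move in systems without base points. By Lemma~\ref{lem:W}\,(a) and Bertini's theorem,
\[
\Delta=D_z+D_x+D_y+\sum_i(e_i+E_i+C_i)
\]
is reduced with normal crossings. The functions $xy/z^2$ and $q_i/z$ give the members
\[
M_0=D_x+D_y+\sum_jE_j,\qquad M_i=D_z+e_i+C_i+\sum_{j\ne i}E_j\quad(1\le i\le m)
\]
of $\Lambda$. No component occurs in all $m+1$ of them, so $M_0+\dots+M_m\le m\Delta$.

Let $G\subseteq W'$ be a prime divisor, with coefficient $k$ in $K_\mu$ and coefficient $\nu$ in $N$. As $\Delta$ has normal crossings, the pair $(W,\Delta)$ is log canonical \cite[Corollary 2.31]{KM}. This means that the coefficient of $G$ in $\mu^*\Delta$ is at most $k+1$. Since $N\le\mu^*M_i$ for every $i$, we get $(m+1)\nu\le m(k+1)$. Hence $\nu<k+1$, and as both numbers are integers, $\nu\le k$.
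\end{proof}

\begin{proposition}\label{prop:special}
Let $\alpha_i,\beta_i$ be general forms in $z,x,y$ and let $\ell$ be general. Then $X(t)$ is a normal variety with $P_2(X(t))\ge1$. For $m\ge3$ its bicanonical map is birational.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:asl}\,(b), $X(t)$ is a normal variety. Let $Y\in\Lambda'$ be the member belonging to $xy-z\ell$. As $Y$ is general and $\Lambda'$ has no base points, $Y$ is smooth and each of its components meets $W^\circ$. By Lemma~\ref{lem:divisors}, $Y\cap W^\circ$ is a non-empty open subset of $X(t)$. So $Y$ is a smooth projective variety birational to $X(t)$.

We have $Y\sim\mu^*D-N$. Adjunction and Lemma~\ref{lem:W}\,(b) therefore give $2K_Y\sim\Theta|_Y$, where
\[
\Theta=\mu^*\Big((m-2)D_z+\sum_i(e_i+E_i)\Big)+2(K_\mu-N).
\]
This divisor is effective by Lemma~\ref{lem:base}. It is supported outside of $W^\circ$, so it does not contain $Y$. Hence $P_2(Y)\ge1$.

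For $m\ge3$ we have $\Theta\ge\mu^*(D_z+\sum_iE_i)$. By Lemma~\ref{lem:divisors}, all functions $f_p/z$ are then sections of $\OO_Y(\Theta|_Y)$. They include the constant $1$ and generate the function field of $Y$, so $|2K_Y|$ defines a birational map.
\end{proof}

This already answers the question for straightening laws. For these special parameters, however, some of the schemes $X(t)_p$ are reducible. To obtain a stratification we pass to general parameters, using the lower semicontinuity of plurigenera. We need the following special case of a theorem of Takayama, which extends results of Nakayama \cite{Nak}.

\begin{theorem}[\cite{Tak}]\label{thm:takayama}
Let $\mathcal X\to C$ be a flat projective morphism onto a smooth complex curve whose fibers are normal varieties. For every $s_0\in C$ and $k\ge1$, the inequality $P_k(\mathcal X_{s_0})\le P_k(\mathcal X_s)$ holds for general $s\in C$.
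\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi'\subseteq\Pi$ be the open set over which $X(t)$ is a normal variety. It contains a parameter $t_0$ as in Proposition~\ref{prop:special}. We resolve the total space of the family over $\Pi'$. Over a dense open subset $\Pi^\circ\subseteq\Pi'$, this yields a smooth projective family whose fibers are resolutions of the varieties $X(t)$. By Proposition~\ref{prop:asl}\,(c) we can shrink $\Pi^\circ$ so that (a) and (b) hold on it.

Fix $k\ge1$. The function $P_k(X(t))$ is upper semicontinuous on $\Pi^\circ$, so it attains its minimum on a dense open subset. Choose a line through $t_0$ which meets this subset, and apply Theorem~\ref{thm:takayama} to its intersection with $\Pi'$. We obtain
\[
P_k(X(t))\ge P_k(X(t_0))\qquad\text{for all $t\in\Pi^\circ$ and $k\ge1$.}
\]
For $m\ge3$ the variety $X(t_0)$ is of general type, hence so is $X(t)$. For $m=2$ we get $P_2(X(t))\ge1$. In this case all plurigenera are at most one, by \eqref{eq:delta} and Proposition~\ref{prop:delta}\,(b). So the Kodaira dimension is zero.
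\end{proof}

\section{Singularities and further questions}

\subsection{Rational singularities}

Besides being rational, Schubert varieties have rational singularities. This is not a consequence of their stratification being of Hodge type either. Consider the poset $A(1,2,2,2)$ with generators $z;\ x_1,y_1;\ x_2,y_2;\ x_3,y_3$, and let $R$ be the algebra defined by
\begin{equation}\label{eq:three}
x_1y_1=zx_2,\qquad x_2y_2=(x_1+y_1)y_3,\qquad x_3y_3=x_1^2+y_1^2+x_2^2+y_2^2.
\end{equation}

\begin{theorem}\label{thm:sing}
The ring $R$ is a normal Gorenstein domain and a homogeneous ASL on $A(1,2,2,2)$. Its generators define a Seshadri stratification of Hodge type on the threefold $X=\Proj R$, with projectively normal strata. Neither $X$ nor $R$ has rational singularities.
\end{theorem}

\begin{proof}
The left hand sides of \eqref{eq:three} are the leading terms, and they are pairwise coprime. So $R$ is a complete intersection and (A1) holds, while (A2) can be read off the equations. By Lemma~\ref{lem:criterion}, the first two claims follow once all $U_p$ are smooth in codimension one.

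For the last layer, $U_p$ is a point. For $f_p\in\{x_2,y_2\}$ it is the curve $x_3y_3=1$. For $f_p\in\{x_1,y_1\}$ it is the surface $x_2y_2x_3=1+x_2^2+y_2^2$, which is smooth. It remains to consider the threefold $U$ where $z=1$. Eliminating $x_2$ leaves the equations
\[
x_1y_1y_2=(x_1+y_1)y_3,\qquad x_3y_3=g,\qquad\text{where } g=x_1^2+y_1^2+y_2^2+x_1^2y_1^2.
\]
On the open set $y_3\ne0$ we can eliminate $x_3$. A singular point of the first equation satisfies $x_1y_1=x_1+y_1=0$ and $y_1y_2=y_3$, which forces $y_3=0$. Hence this open set is smooth.

The locus $y_3=0$ is the product of the $x_3$-line and the curve $Z=\{x_1y_1y_2=g=0\}\subseteq\Aff^3$. For $x_3\neq0$, the threefold $U$ is the hypersurface
\begin{equation}\label{eq:hyp}
x_3\,x_1y_1y_2=(x_1+y_1)\,g.
\end{equation}
At each point of $Z$ other than the origin, exactly one of $x_1,y_1,y_2$ vanishes, so $d(x_1y_1y_2)\ne0$. Over such a point, \eqref{eq:hyp} is singular for at most one value of $x_3$. The singular locus of $U$ therefore has dimension at most one, as required.

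Suppose that $U$ has rational singularities. Then so does the surface obtained from \eqref{eq:hyp} by fixing a general value of $x_3$. This surface in $\Aff^3$ has multiplicity three at the origin. But a rational surface singularity of multiplicity three has embedding dimension four \cite{Art}, a contradiction. Finally, $U$ is open in $X$ and $U\times\CC^\times$ is open in $\Spec R$.
\end{proof}

\subsection{Open cases}

Our methods leave the following questions unanswered.
\begin{itemize}
\item Is there a threefold of general type whose coordinate ring is a homogeneous ASL?
\item The varieties $X(t)$ are singular: at their zero-dimensional strata the Jacobian matrix has rank at most four, while the codimension is $3m+1$. Is every smooth variety with a homogeneous straightening law rationally connected?
\item Uniruledness holds if all numbers $v(C)$ are at most two, and it fails on posets where they are at most four. What happens for the bound three?
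\end{itemize}

\section*{List of notations}

\noindent
\begin{tabular}{@{}ll@{}}
$A(r_0,\dots,r_n)$ & layered poset\\
$A_m$ & the poset $A(1,2,4,\dots,4)$ with $m$ layers of size four\\
$\delta(A)$ & bound for the degree of the canonical class\\
$R_p$, $X_p$, $U_p$ & coordinate ring, stratum and open stratum of $p\in A$\\
$V$ & coordinate ring of the Veronese surface\\
$T\langle\alpha,\beta\rangle$ & base change of $V$ along $a\mapsto\alpha$, $b\mapsto\beta$\\
$R(t)$, $X(t)$ & algebra and projective scheme of a parameter $t\in\Pi$\\
$W$ & smooth model of $\Proj T_m$\\
$P_k(X)$ & $k$-th plurigenus of a resolution of $X$
\end{tabular}

\end{document}
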